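# Finite length of Cartier crystals and F-modules beyond the F-finite case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blickle and Böckle proved that a coherent module with one $p^{-e}$-linear operator on an F-finite scheme has finite length up to nilpotence. We extend this to arbitrary algebras of operators, on a class of schemes that includes all F-finite schemes and all proper schemes over Noetherian local rings. We extend the F-module form of their theorem from F-finite to all excellent regular rings. We determine exactly which varieties have the finite length property, and show that it fails for F-modules over a non-excellent regular ring.

## 1. Introduction

All rings and schemes have characteristic $p>0$. They are Noetherian, except for some auxiliary rings in §7.

An *operator of degree* $q=p^e$ ($e\ge1$) on a module is an additive map $\phi$ with $\phi(r^qm)=r\phi(m)$. A *Cartier algebra* on a scheme $X$ is a sheaf of graded rings $\mathcal C=\bigoplus_{e\ge0}\mathcal C_e$ with $\mathcal C_0=\mathcal O_X$, quasi-coherent as a right $\mathcal O_X$-module, such that $r\phi=\phi r^{p^e}$ for $\phi\in\mathcal C_e$. It need not be finitely generated.

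A left $\mathcal C$-module $M$ is *coherent* if it is $\mathcal O_X$-coherent, *nilpotent* if $\mathcal C_+^nM=0$ for some $n$, and *F-pure* if $\mathcal C_+M=M$. The category of *crystals* is the quotient of the category of coherent modules by the nilpotent ones.

Over a regular ring $R$, a *unit module* is a module $\mathcal M$ with an isomorphism $F^*\mathcal M\cong\mathcal M$. Since Frobenius is flat, $F^*$ then acts on the $R$-submodules of $\mathcal M$, and the unit submodules are those it fixes. The module is *finitely generated* (an F-finite F-module in [Lyu]) if it has a *root*. This is a finitely generated submodule $M$ with $M\subseteq F^*M$ and $\mathcal M=\bigcup_nF^{n*}M$.

### Previously known results

* **One operator.** On an F-finite scheme, crystals have finite length and finite Hom sets [BB, Theorems 4.6, 4.17]; this builds on Gabber [Gab]. Blickle and Böckle expected finite length also over non-F-finite local rings and on varieties over arbitrary fields [BB, Remarks 4.2, 5.14]. Sharp and Yoshino [SY] asked whether the quotients of an F-pure module always have finitely many annihilators. This was proved for semilocal rings in [GA], and finite length for one operator over such rings follows by the argument of [BB].
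* **Arbitrary Cartier algebras.** Finite length and the existence of test modules are known for rings essentially of finite type over an F-finite field [Bli, BS]. Blickle expected them for all F-finite rings [Bli, §3].
* **Unit modules.** Finite length is known for regular algebras of finite type over a regular local ring [Lyu, Theorem 3.2] and for F-finite regular rings [BB, Theorem 5.13].

### New results

**Theorem A.** *Let $S$ be a scheme in which all but finitely many closed points have F-finite residue field. Let $X$ be proper over $S$, and let $\mathcal C$ be any Cartier algebra on $X$. Then:*

1. *Every $\mathcal C$-crystal has finite length.*
2. *Hom sets between crystals are finite, and every coherent $\mathcal C$-module has finitely many F-pure submodules.*
3. *Every coherent $\mathcal C$-module has a test module, in the sense of [Bli] and of [BS].*

The main theorem of [BB] is the case of one operator with $X=S$ F-finite. Allowing any $\mathcal C$ there confirms Blickle's expectation. Theorem A also covers all proper schemes over any field or any semilocal ring. No excellence is assumed.

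**Theorem B.** *Over an excellent regular ring, every finitely generated unit module has finite length and finitely many unit submodules.*

F-finite rings are excellent, so this contains [BB, Theorem 5.13]. It applies, for example, to Tate algebras over any non-archimedean field of characteristic $p$.

**Theorem C.**

1. *Let $X$ be separated and of finite type over a field $k$. All Cartier crystals on $X$ have finite length if and only if $k$ is F-finite or $X$ is proper. This holds both for one operator and for arbitrary Cartier algebras.*
2. *There are a two-dimensional regular domain $R$ and an element $f\in R$ such that the finitely generated unit module $H^1_{(f)}(R)$ has infinite length.*

Thus properness cannot be dropped from Theorem A, and excellence cannot be dropped from Theorem B. The expectation of [BB] for varieties over non-F-finite fields holds exactly for the proper ones. I recall that [GA] also gives a counterexample to the Sharp–Yoshino question over some Noetherian ring; what is claimed as new in C(1) is the exact criterion.

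Theorem B rests on the following result.

**Theorem D.** *If $R$ is excellent and regular, then Frobenius is intersection flat. That is, $F^*(\bigcap N_i)=\bigcap F^*N_i$ for every family of submodules of a finitely generated module.*

Datta, Epstein, Schwede and Tucker [DEST] proved this for regular rings essentially of finite type over an excellent local ring, and for Tate algebras. For general excellent regular rings they proved the case of families of radical ideals. The full statement was asserted in the earlier preprint [Eps], which we do not use. The later papers [DET, DEST] treat it as open, and [DET] reduces it to the openness of certain loci. We prove that openness. By Sharp's theorem [Sh], Theorem D also implies that every reduced quotient of an excellent regular ring has a big test element.

## 2. Centers

This section puts arguments of [Gab, BB, Bli] into a form that covers both operators and unit modules.

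Let $M$ be a finitely generated $R$-module. An *operation of degree* $q=p^e$ ($e\geq1$) is a map $c$ from submodules of $M$ to submodules of $M$ such that
$$c(N+N')=c(N)+c(N'),\qquad c(r^qN)=r\,c(N)\quad(r\in R).$$
It follows that $c(I^{[q]}N)=I\,c(N)$ for every ideal $I$. An operator $\phi$ gives the operation $N\mapsto\phi(N)$.

Fix a set $\Gamma$ of operations that is closed under composition, and put $\Gamma N=\sum_{c\in\Gamma}c(N)$. Call $N$ *stable* if $\Gamma N\subseteq N$, and *F-pure* if $\Gamma N=N$. The smallest stable submodule containing $N$ is $\langle N\rangle=N+\Gamma N$. Quotients always mean quotients by stable submodules.

Operations pass to stable submodules and to quotients. They pass to localizations by $c(W^{-1}N)=W^{-1}c(N)$. This is well defined because $sN\subseteq N'$ implies $s\,c(N)\subseteq c(N')$.

For a Cartier algebra on an affine scheme, we take for $\Gamma$ the homogeneous elements of positive degree.

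**Lemma 2.1.**

1. *The chain $\Gamma^nM$ stabilizes. Its stable value $\underline M$ is the largest F-pure submodule, and its formation commutes with localization.*
2. *Quotients of F-pure modules are F-pure. F-pure modules have radical annihilator.*

*Proof.* (1) This is Gabber's argument. The supports of $\Gamma^nM/\Gamma^{n+1}M$ decrease. After replacing $M$ by some $\Gamma^nM$, they all equal one closed set $Y$. If $Y\neq\emptyset$, localize at a generic point of $Y$. Then $\mathfrak m^kM\subseteq\Gamma M$ for some $k\geq1$. For $x\in\mathfrak m^k$,
$$x^2M\subseteq x\,\Gamma M=\sum_c c(x^{\deg c}M)\subseteq\Gamma(x^2M).$$
So $x^2M\subseteq\Gamma^nM$ for all $n$. These squares generate an $\mathfrak m$-primary ideal, so the localized chain stabilizes, a contradiction. The other assertions follow.

(2) The first assertion is clear. If $M$ is F-pure and $r^aM=0$, then $M$ is the sum of the $c(M)$ with $\deg c\ge a$. Hence $rM=\sum c(r^{\deg c}M)=0$. ∎

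A prime $P$ is a *center* of an F-pure module $M$ if $\langle PM\rangle_P\ne M_P$. In that case $M/\langle PM\rangle$ has annihilator $P$. Conversely, by Lemma 2.1(2), every minimal prime of the support of a quotient of $M$ is a center.

For any $M$, let $Z(M)$ be the set of centers of $\underline M$. Whether $P\in Z(M)$ depends only on $M_P$, so $Z(M)$ is also defined for modules on schemes.

**Lemma 2.2.** *A descending chain $M_1\supseteq M_2\supseteq\cdots$ of F-pure submodules stabilizes if every $Z(M_j)$ is finite.*

*Proof.* Fix $j$. The ideals $\operatorname{Ann}(M_j/M_i)$ decrease with $i$, and each is an intersection of members of $Z(M_j)$. So they eventually equal one ideal $I_j$. The $I_j$ increase, so $I_j=I$ for all $j\ge j_0$.

Suppose $I$ has a minimal prime $P$. Every $M_i$ contains $IM_{j_0}$, and $(M_{j_0}/IM_{j_0})_P$ has finite length. So there is $j\ge j_0$ with $(M_i)_P=(M_j)_P$ for all $i\ge j$. This contradicts $I_j\subseteq P$. Hence $I=R$, and the chain stabilizes. ∎

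**Lemma 2.3.** *Suppose $Z(M)$ is infinite. Then there is an integral closed subscheme $Y$ containing infinitely many centers, each of whose proper closed subsets contains only finitely many. The F-pure module $M_Y=\underline M/\langle I_Y\underline M\rangle$ has support $Y$, and $Z(M_Y)=Z(M)\cap Y$. The generic point of $Y$ is a center.*

*Proof.* Take $Y$ minimal among closed sets containing infinitely many centers. It is irreducible. For $P\supseteq I_Y$ we have $M_Y/\langle PM_Y\rangle=\underline M/\langle P\underline M\rangle$, which identifies $Z(M_Y)$. The support of $M_Y$ contains these centers, so it equals $Y$. Its generic point is therefore a center. ∎

For a Cartier algebra $\mathcal C$, we regard $M_Y$ as a module over the Cartier algebra $\mathcal C/\mathcal CI_Y$ on $Y$.

## 3. Reduction to one operator

In §§3–4, $\Gamma$ consists of operators. For $\theta\in\Gamma$, write $Z(M,\theta)$ for the set of centers with respect to $\{\theta,\theta^2,\dots\}$. A nonzero module is *simple* if it has no stable submodules other than $0$ and itself.

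The next lemma adapts the minimal-rank argument familiar from Levitzki's theorem on semigroups of nilpotent matrices.

**Lemma 3.1.** *If $V$ is a simple F-pure finite-dimensional vector space over a field, then some $\theta\in\Gamma$ is not nilpotent on $V$.*

*Proof.* Choose $\phi\in\Gamma$ such that $U=\phi(V)$ is nonzero of least dimension. Simplicity gives $\langle U\rangle=V$, so $V=\Gamma V=\Gamma U$. Hence $\phi\psi(U)\ne0$ for some $\psi\in\Gamma$. The subspace $\phi\psi(U)=\phi\psi\phi(V)$ lies in $U$, so it equals $U$ by minimality. Take $\theta=\phi\psi$. ∎

**Proposition 3.2.** *For an F-pure module $M$ over any ring $R$, there are $\theta_1,\dots,\theta_s\in\Gamma$ such that*
$$Z(M)\subseteq Z(M,\theta_1)\cup\dots\cup Z(M,\theta_s).$$

*Proof.* For $\theta\in\Gamma$, let $U_\theta=\theta^n(M)$ for $n\gg0$. We claim that $\langle\sum_\theta U_\theta\rangle=M$.

Otherwise $M$ has a simple quotient $T$ on which every $\theta$ is nilpotent. Let $P$ be an associated prime of $T$. The submodule $(0:_TP)$ is nonzero and stable, so $PT=0$. Thus $T_P$ is a nonzero F-pure vector space over $k(P)$. It is simple, because the preimage in $T$ of a stable subspace is stable. This contradicts Lemma 3.1.

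Since $M$ is Noetherian, $M=\langle U_{\theta_1}+\dots+U_{\theta_s}\rangle$ for finitely many $\theta_j$. Let $P\in Z(M)$. Some $U_{\theta_j}$ has nonzero image in $(M/\langle PM\rangle)_P$. Its image in $M/\langle PM\rangle$ is then a quotient of $(U_{\theta_j},\theta_j)$ with annihilator $P$. So $P\in Z(M,\theta_j)$. ∎

**Corollary 3.3.** *If $R$ is F-finite, then $Z(M)$ is finite for every $M$ and $\Gamma$.*

*Proof.* By [BB, Proposition 4.9], the quotients of a coherent module with one surjective operator over an F-finite ring have only finitely many supports. (There the ring contains $\mathbb F_q$. One reduces to that case by tensoring with $\mathbb F_q$ over $\mathbb F_p$.) Now apply Proposition 3.2 to $\underline M$. ∎

## 4. Proof of Theorem A

We extend an operator $\phi$ of degree $q$ on $M$ to an operator on $M[t]$ or $M[t^{\pm1}]$ by
$$\phi(mt^i)=\begin{cases}\phi(m)\,t^{i/q}&q\mid i,\\0&q\nmid i.\end{cases}\tag{1}$$
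This respects composition, and $\phi(N[t])=\phi(N)[t]$ for every submodule $N$. The same holds for $N[t^{\pm1}]$. In particular, F-purity is preserved and centers extend to centers.

### 4.1. Local rings

The following bound extends results of Schwede–Tucker [ST] and Huneke–Watanabe [HW] to modules. The proof follows the method of [HW].

**Proposition 4.1.** *Let $(R,\mathfrak m)$ be local of embedding dimension $n$, and let $M$ be F-pure with $\mu$ generators. Then $M$ has at most $\mu\binom nd$ centers $P$ with $\dim R/P=d$.*

*Proof.* Using (1), pass to $R[t]_{\mathfrak mR[t]}$, so that the residue field is infinite. The case $d=0$ is trivial. Let $P_1,\dots,P_s$ be distinct centers of dimension $d\ge1$. Put
$$A=R/\textstyle\bigcap P_i,\qquad \mathfrak n=\mathfrak mA,\qquad L=M/\bigcap\langle P_iM\rangle.$$
Then $L$ is a faithful F-pure $A$-module.

Choose a minimal reduction $J$ of $\mathfrak n$. It is generated by $d$ elements that are independent modulo $\mathfrak n^2$, and there is $r$ with $\mathfrak n^{a+r}\subseteq J^a$ for all $a$. For $q\ge r$ we get
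$$(\mathfrak n^{d+1})^{[q]}\subseteq J^{dq}\subseteq J^{[q]}.$$
So $\mathfrak n^{d+1}\phi(L)\subseteq J\phi(L)$ for every $\phi\in\Gamma$ of degree at least $r$. These $\phi(L)$ sum to $L$, so $\mathfrak n^{d+1}L\subseteq JL$. The associativity formula for multiplicities now gives
$$s\le e(J;L)\le\ell(L/JL)\le\mu\,\ell\big(A/(J+\mathfrak n^{d+1})\big)\le\mu\binom nd.$$
The last step counts monomials of degree at most $d$ in $n-d$ variables. ∎

### 4.2. One F-finite residue field suffices

**Lemma 4.2.** *Let $Q\in Z(M)$. If $k(P)$ is F-finite for some prime $P\supseteq Q$, then $A=R/Q$ is F-finite.*

The last step of the proof is an argument of Datta and Smith [DS].

*Proof.* The $A$-module $T=\underline M/\langle Q\underline M\rangle$ is faithful, so there is a nonzero linear map $\lambda:T\to A$. By F-purity, $\lambda\phi(m)\ne0$ for some $m\in T$ and some $\phi\in\Gamma$, say of degree $q=p^e$. Then $\sigma(a)=\lambda\phi(am)$ is a nonzero operator on $A$. It extends to $A_P$ and to the fraction field $K$.

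Let $b_1,\dots,b_r\in A$ be linearly independent over $K^q$. Consider the $K$-linear map
$$\Sigma:F^e_*K\to K^r,\qquad x\mapsto(\sigma(b_ix))_i.$$
It is surjective. Indeed, a linear relation with coefficients $a_i$ on its image says that $\sigma\big((\sum a_i^qb_i)x\big)=0$ for all $x$, which forces all $a_i=0$.

Thus $L=\Sigma(F^e_*A_P)\subseteq A_P^r$ is finitely generated of rank $r$, and
$$r\le\dim_{k(P)}L/PL\le\dim_{k(P)}F^e_*\big(A_P/P^{[q]}A_P\big)<\infty.$$
The bound is independent of the $b_i$, so $[K:K^q]<\infty$. Now take the $b_i\in A$ to be a basis of $K$ over $K^q$. Then $\Sigma$ is bijective and embeds $F^e_*A$ in $A^r$. ∎

### 4.3. Proper schemes over local rings

**Proposition 4.3.** *If $X$ is proper over a local ring $(A,\mathfrak m)$, then $Z(M)$ is finite for every Cartier algebra $\mathcal C$ and every coherent $\mathcal C$-module $M$.*

*Proof.* Suppose $Z(M)$ is infinite. We will transfer infinitely many centers to the local ring at the vertex of a cone.

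*Step 1: reductions.* By Lemma 2.3, we may assume that $X$ is integral, that $M$ is F-pure with support $X$, and that each proper closed subset contains only finitely many centers. The torsion submodule is stable and vanishes on a dense open set, so we may divide by it. Let $K$ be the function field and $V=K^r$ the generic fibre of $M$. Replace $A$ by its image in $K$.

Fix a nonempty affine open $W$. By Proposition 3.2, there is $\theta\in\mathcal C_e(W)$, of degree $q=p^e$, such that $Z(M)\cap Z(M(W),\theta)$ is infinite. Hence
$$\text{every nonempty open subset of }W\text{ contains infinitely many points of }Z(M(W),\theta).\tag{2}$$
We regard $\theta$ as an operator on $V$.

*Step 2: boundedness.* Call a Noetherian subring $D\subseteq K$ with fraction field $K$ *bounded* if $\theta(L)$ is finitely generated for every finitely generated $D$-submodule $L\subseteq V$. It suffices to check one $L$ that spans $V$, since any other lies in $g^{-q}L$ for some nonzero $g\in D$.

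The ring of any nonempty affine open $W'\subseteq X$ is bounded. Indeed, by quasi-coherence the germ of $\theta$ at the generic point is $\psi g^{-1}$, with $\psi\in\mathcal C_e(W')$ and $0\neq g\in\mathcal O(W')$. So $\theta(gM(W'))\subseteq M(W')$.

If $D$ is bounded, so is every $D'=D[b_1,\dots,b_\nu]\subseteq K$, because
$$\theta(D'L)=\sum_{0\le\alpha_i<q}D'\,\theta(b^\alpha L).$$
Boundedness can also be checked on a finite cover by principal open sets, since $\theta(L)_h=\theta(L_h)$.

By Chow's lemma there is a birational morphism $X'\to X$ with $X'\subseteq\mathbb P^n_A$ closed and integral. By the preceding remarks, the ring of every nonempty affine open of $X'$ is bounded.

*Step 3: a stable module on the cone.* Write the homogeneous coordinate ring of $X'$ as
$$B=A[x_0,\dots,x_n]\subseteq K[t],\qquad x_i=f_it,\quad f_i\in K^\times,\quad f_0=1,$$
discarding coordinates that vanish on $X'$. Then $B_{x_i}=D_i[x_i^{\pm1}]$, where $D_i$ is the ring of the $i$-th chart. Extend $\theta$ to $V[t^{\pm1}]$ by (1), and put $L=B^r$. We have
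$$\theta(L)\subseteq\theta(B_{x_i}^r)=\sum_{j\in\mathbb Z}x_i^j\,\theta(D_i^r).$$

Each $D_i$ is bounded. So there is a nonzero homogeneous $g\in B$ with $g\,\theta(L)\subseteq B_{x_i}^r$ for all $i$. By Serre's theorem, $\bigcap_i(B_{x_i})_j=H^0(X',\mathcal O(j))$ equals $B_j$ for $j\gg0$. The module $\theta(L)$ is graded and lies in nonnegative degrees. After multiplying $g$ by a high power of $x_0$, we therefore have $g\,\theta(L)\subseteq L$.

The finitely generated $B$-module $L'=g^{-2}L$ is now stable:
$$\theta(L')\subseteq\theta(g^{-q}L)=g^{-1}\theta(L)\subseteq L'.$$

*Step 4: contradiction.* Choose $0\ne h\in D_0$ such that, for $D=(D_0)_h$:

* $\operatorname{Spec}D$ maps isomorphically onto an open subset of $W$;
* the sections of $M$ on this subset are $D^r\subseteq V$;
* $g$ is a unit in $D[t^{\pm1}]$.

The ring $D[t^{\pm1}]$ is a homogeneous localization of $B$, and the corresponding localization of $L'$ is $D^r[t^{\pm1}]$. Each $P\in Z(D^r,\theta)$ therefore gives a center $P[t^{\pm1}]\cap B$ of $(L',\theta)$. By (2), there are infinitely many of these. They are homogeneous primes, so they all lie in the maximal ideal $\mathfrak m+B_+$. This contradicts Proposition 4.1. ∎

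### 4.4. End of the proof

*Centers are finite.* Let $X\to S$ be as in Theorem A, and suppose that some $Z(M)$ is infinite. Take $Y$ and $M_Y$ from Lemma 2.3. The image of $Y$ in $S$ is closed.

Suppose this image contains a closed point with F-finite residue field. A closed point of the fibre of $Y$ over it also has F-finite residue field. By Lemma 4.2, the function field of $Y$ is F-finite. Applying Lemma 4.2 again, with $P=Q$, shows that all of $Y$ is F-finite. This contradicts Corollary 3.3.

Otherwise the image has only finitely many closed points $s_1,\dots,s_m$. Every point of $Y$ then lies in some $Y\times_S\operatorname{Spec}\mathcal O_{S,s_i}$. This contradicts Proposition 4.3.

*Proof of (1).* Every subcrystal of $M$ is represented by a submodule. The subcrystal of $N$ is contained in that of $N'$ exactly when $\underline N\subseteq\underline{N'}$. So subcrystals correspond to F-pure submodules. Ascending chains of these stabilize by coherence. Descending chains stabilize by Lemma 2.2, applied on a finite affine cover.

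*Proof of (2).* Represent a simple crystal by an F-pure module, and divide by its largest nilpotent submodule. The result $T$ is a simple module with no nonzero nilpotent submodule or quotient. So the endomorphism ring of the crystal is the division ring $E=\operatorname{End}_{\mathcal C}(T)$.

As in Proposition 3.2, the stalk $V$ of $T$ at an associated point is a simple F-pure vector space over the residue field $K$. Choose $\theta$, of degree $q$, as in Lemma 3.1. Let $\bar V\ne0$ be the quotient of $V$ by the largest subspace killed by a power of $\theta$. No nonzero subspace of $\bar V$ is killed by $\theta$. Since $E$ is a division ring, it embeds in the ring $E'$ of $K$-linear endomorphisms of $\bar V$ that commute with $\theta$.

Let $f_1,\dots,f_m$ be a maximal $K$-linearly independent subset of $E'$. Any $f\in E'$ has the form $\sum a_if_i$, and
$$\theta\circ\sum a_if_i=f\circ\theta=\theta\circ\sum a_i^qf_i.$$
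So $\theta$ kills the image of $\sum(a_i^q-a_i)f_i$. That image is therefore zero, and $a_i^q=a_i$ for all $i$. Hence $E'$ and $E$ are finite.

All Hom sets are now finite, by induction on length. A crystal has finitely many simple subobjects, since each is the image of a map from one of its composition factors. Every nonzero subobject contains a simple one. Induction on length shows that there are finitely many subobjects.

*Proof of (3).* The test module is by definition the smallest submodule $N$ satisfying one of the following conditions.

* In [Bli]: $N_\eta=\underline M_\eta$ at each generic point $\eta$ of $\operatorname{Supp}\underline M$.
* In [BS]: $H^0_\eta(M_\eta)/H^0_\eta(N_\eta)$ is nilpotent at each associated point $\eta$ of $M$.

Each condition defines a nonempty family that is closed under finite intersections and under $N\mapsto\underline N$. By (1), the family has a minimal F-pure member. That member is the smallest one. ∎

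## 5. Proof of Theorem D

Let $R$ be excellent and regular, and let $G=F_*R$, a flat $R$-module.

**Lemma 5.1.** *Let $Q$ be a prime, $A=R/Q$ and $H=G/QG$. For every finitely generated $L\subseteq H$, there is $0\ne a\in A$ such that $(H/L)_a$ is flat over $A_a$.*

*Proof.* Call an $A$-module *good* if it has the property asserted for $H$. An extension of good modules is good: intersect $L$ with the submodule and project it to the quotient.

A prime filtration of $R/Q^{[p]}$ gives a finite filtration of $H=F_*(R/Q^{[p]})$ with factors $F_*(R/Q')$, where $Q'\supseteq Q$. If $Q'\ne Q$, the factor is killed by a nonzero element of $A$, so it is good. It remains to show that $F_*A=A^{1/p}$ is good.

Let $L\subseteq A^{1/p}$ be finitely generated, and put $B=A[L]\subseteq A^{1/p}$. This is a domain, finite over $A$. The inclusions $A\subseteq B\subseteq A^{1/p}$ induce homeomorphisms on spectra. By excellence, both $A$ and $B$ have nonempty open regular locus. So after inverting a nonzero element of $A$, we may assume that $A$ and $B$ are regular and that $B$ and $B/L$ are free over $A$.

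The ring $A^{1/p}\cong A$ is then Noetherian and regular. Corresponding local rings of $B$ and $A^{1/p}$ have the same dimension, and the fibres have dimension zero. By the flatness criterion for a regular source and a Cohen–Macaulay target [Mat, Theorem 23.1], the map $B\to A^{1/p}$ is flat, hence faithfully flat.

Therefore $A^{1/p}/B$ is flat over $B$, and so over $A$. Finally, $A^{1/p}/L$ is an extension of $A^{1/p}/B$ by $B/L$, so it is flat. ∎

**Proposition 5.2.** *Let $v:R^n\to G$ be linear, and let $\Omega$ be the set of primes $P$ for which $k(P)\otimes v$ is injective.*

1. *If $P\in\Omega$, then $L\otimes v$ is injective for every finitely generated $R_P$-module $L$.*
2. *$\Omega$ is open.*

The case $n=1$ is known [DEST, HY].

*Proof.* (1) For $L$ of finite length, use induction on the length and the flatness of $G$. For general $L$, it follows that the kernel lies in $\bigcap_kP^kL^n=0$.

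(2) Apply (1) to $L=R_P/QR_P$ and localize at $Q$. This shows that $\Omega$ is stable under generization. By Nagata's topological criterion [Mat, Theorem 24.2], it suffices to show that for each $Q\in\Omega$, the set $\Omega$ contains a nonempty open subset of $V(Q)$.

Put $A=R/Q$. The map $A^n\to G/QG$ is injective. By Lemma 5.1, its cokernel is flat over some $A_a$ with $a\neq0$. So it stays injective after tensoring with any residue field of $A_a$. ∎

*Proof of Theorem D.* We must show that for $M$ finitely generated and $x\in M\otimes G$, there is a smallest submodule $N\subseteq M$ with $x\in N\otimes G$. We use the known local case: *Frobenius is intersection flat on every excellent regular local ring* [DEST, Theorem E and the discussion following it]. The rest is the local-to-global argument of [DET], which we include.

For each prime $P$, let $N(P)\subseteq M_P$ be the smallest submodule with $x\in N(P)\otimes G_P$. Choose minimal generators $m_1,\dots,m_n$ of $N(P)$, and write $x=\sum m_i\otimes v_i$.

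The $v_i$ are linearly independent modulo $PG_P$. Otherwise, after a change of generators, $v_n\in PG_P$. Then $N(P)$ could be replaced by $(m_1,\dots,m_{n-1})+Pm_n$, which is strictly smaller.

By Proposition 5.2(2), there is $f\notin P$ such that the $m_i$, the $v_i$ and the expression for $x$ are defined over $R_f$, and the $v_i$ are independent at every prime $P'$ of $R_f$. For $N'\subseteq M_{P'}$, apply Proposition 5.2(1) to $M_{P'}/N'$. It shows that $x\in N'\otimes G_{P'}$ if and only if all $m_i$ lie in $N'$. So the $m_i$ generate $N(P')$ for every such $P'$.

Hence the $N(P)$ are the stalks of a submodule $N\subseteq M$. It has the required property, since that can be checked on stalks. ∎

## 6. Proof of Theorem B

Let $M$ be a root of $\mathcal M$. For $N\subseteq M$, let $c(N)$ be the smallest $N'\subseteq M$ with $N\subseteq F^*N'$. It exists by Theorem D.

The map $c$ preserves sums. Flatness gives $(F^*N':_{F^*M}r^p)=F^*(N':_Mr)$, and hence $c(r^pN)=r\,c(N)$. So §2 applies with $\Gamma=\{c,c^2,\dots\}$. A submodule $N$ is stable exactly when $N\subseteq F^*N$.

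Let $\mathcal N$ be a unit submodule, and put $N=\mathcal N\cap M$. By flatness, $F^{n*}N=\mathcal N\cap F^{n*}M$. So $N$ is stable and $\mathcal N=\bigcup F^{n*}N$. Since $N\subseteq F^{a*}c^a(N)$ for all $a$, we also have $\mathcal N=\bigcup F^{n*}\underline N$.

Thus $\mathcal N\mapsto\underline{\mathcal N\cap M}$ is an order-preserving injection from unit submodules to F-pure submodules. Ascending chains therefore stabilize. For descending chains, Lemma 2.2 reduces us to the following claim. Its proof adapts Gabber's generic argument [BB, Proposition 4.1].

**Claim.** *Every F-pure $N\subseteq M$ has finitely many centers.*

Suppose not. Lemma 2.3 gives a prime $Q$ such that every nonempty open subset of $V(Q)$ contains infinitely many centers. Let $L=N/N_0$ be the quotient of $N/\langle QN\rangle$ by its largest nilpotent stable submodule.

The inclusion $N\subseteq F^*N$ induces a linear map $\beta:L\to F^*L$, and compatible maps on all quotients of $L$. The map $\beta$ is injective. Indeed, if $x\in N\cap F^*N_0$, then $c(Rx)\subseteq N_0$, so $x\in N_0$ by the maximality of $N_0$.

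Let $P\supseteq Q$ be a center of $N$, and put $T=L/\langle PL\rangle$. Then $T_P$ is the quotient of the nonzero F-pure module $(N/\langle PN\rangle)_P$ by a nilpotent submodule. Hence
$$T_P\cong k(P)^s\quad\text{with }s>0.\tag{3}$$

After inverting an element outside $Q$, we may assume that $R/Q$ is regular, that $Q=(x_1,\dots,x_h)$ with $h=\operatorname{ht}Q$, and that $L\cong(R/Q)^r$. Put $w=(x_1\cdots x_h)^{p-1}$.

The socle of $(F^*L)_Q\cong(R_Q/Q^{[p]}R_Q)^r$ is $w(F^*L)_Q$, and it has dimension $r$. It contains $\beta(L)_Q$, which also has dimension $r$, so the two are equal. After inverting one more element outside $Q$, we have
$$\beta(L)=w\,F^*L.$$

Choose a center $P\supsetneq Q$ in the remaining open set. Passing to the quotient (3) gives
$$\beta(T_P)=w\,F^*T_P\cong w\,(R_P/P^{[p]}R_P)^s.$$
The left side is killed by $P$, so $Pw\subseteq P^{[p]}R_P$. But $x_1,\dots,x_h$ extends to a regular system of parameters $x_1,\dots,x_h,y_1,\dots,y_d$ of $R_P$ with $d\ge1$, and $y_1w\notin P^{[p]}R_P$. This contradiction proves the claim, so $\mathcal M$ has finite length.

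Over any regular ring, Hom sets between finitely generated unit modules are finite [Ho07, Theorem 5.1]. As in §4.4, it follows that $\mathcal M$ has finitely many unit submodules. ∎

## 7. Proof of Theorem C

### 7.1. Varieties

If $k$ is F-finite, apply Theorem A with $S=X$. If $X$ is proper, apply it with $S=\operatorname{Spec}k$. Now assume that neither holds. We construct a crystal of infinite length with one operator.

*The affine line.* Let $\mathcal B$ be a $p$-basis of $k$. It is infinite. Put $y_b=x-b\in k[x]$ for $b\in\mathcal B$, and call a monomial *reduced* if all its exponents are less than $p$.

The ring $k[x]$ is free over $k^p[x]$ on the reduced monomials in $\mathcal B$. By a triangular change of basis, it is also free on the reduced monomials in the $y_b$. So every element is uniquely a finite sum $\sum g_m^p\,m$, where $g_m\in k[x]$ and $m$ runs over the reduced monomials in $x$ and the $y_b$. Define an operator of degree $p$ by
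$$\phi\Big(\sum g_m^p\,m\Big)=g_1.$$

The product $y_bm$ is either a reduced monomial different from $1$, or $y_b^p$ times a reduced monomial. Hence $\phi$ preserves each ideal $(y_b)$. For distinct $b_1,b_2,\ldots\in\mathcal B$, it therefore preserves the strictly decreasing ideals
$$I_n=(y_{b_1})\cap\dots\cap(y_{b_n}).$$
Since $\phi(g^p)=g$, we have $\phi(I_n)=I_n$. So no $I_n/I_{n+1}$ is nilpotent.

*The general case.* By Nagata compactification, $X$ is a dense open subscheme of a proper scheme $\bar X\neq X$. Choose an integral closed curve in $\bar X$ that meets $X$ and passes through a closed point of $\bar X\setminus X$. Its intersection with $X$ is closed in $X$. It is a non-proper integral curve, hence affine, say $\operatorname{Spec}B$.

Noether normalization gives a finite inclusion $k[x]\subseteq B$. It splits as a map of $k[x]$-modules, because $B/k[x]$ is torsion-free. The $B$-modules $H_n=\operatorname{Hom}_{k[x]}(B,I_n)$ form a descending chain, stable under the operator
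$$(\Phi\lambda)(b)=\phi(\lambda(b^p)).$$
Evaluation at $1$ maps $H_n$ onto $I_n$ and intertwines $\Phi$ with $\phi$. So no $H_n/H_{n+1}$ is nilpotent. Pushing forward to $X$ gives a crystal of infinite length. For an operator of degree $p^e$, use $\Phi^e$. ∎

### 7.2. A unit module of infinite length

We take a curve with infinitely many nodes, constructed in the manner of Nagata and Hochster [Ho73], and realize it as a divisor on a regular surface.

*The curve.* Let $k=\overline{\mathbb F}_p$ and $g(x,y)=xy+x^3+y^3$. This polynomial is irreducible, being a sum of coprime forms of consecutive degrees. So
$$D_n=\bigotimes_{i=1}^nk[x_i,y_i]/(g(x_i,y_i))\qquad\text{and}\qquad D=\bigcup_nD_n$$
are domains, and the ideals $\mathfrak p_i=(x_i,y_i)D$ are prime. The ring $D_{\mathfrak p_i}$ is the local ring at the origin of the curve $g=0$ over the fraction field of the other factors. It is Noetherian of dimension one. A nonzero element of $D_n$ lies in no $\mathfrak p_j$ with $j>n$.

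Suppose an ideal $I$ is contained in no $\mathfrak p_i$. Choose $n$ with $I\cap D_n\neq0$. Then choose $m\ge n$ such that $I\cap D_m\not\subseteq\mathfrak p_i$ for all $i\le n$; the same then holds for all $i\le m$. By prime avoidance, $I\cap D_m$ has an element outside $\mathfrak p_1,\dots,\mathfrak p_m$, and hence outside every $\mathfrak p_i$.

Let $\bar D$ be the localization of $D$ at the complement of $\bigcup\mathfrak p_i$. By the last paragraph, its maximal ideals are exactly the $\mathfrak p_i\bar D$. Its local rings are Noetherian, and each nonzero element lies in finitely many maximal ideals. So $\bar D$ is Noetherian.

*The surface.* Put
$$A=k[f,x_1,y_1,x_2,y_2,\dots]\big/\big(g(x_i,y_i)-f:\ i\ge1\big).$$
This is the tensor product over $k[f]$ of the flat $k[f]$-algebras $k[x_i,y_i]$. So $f$ is a nonzerodivisor, and $A/fA=D$. Invert all elements of $A$ whose images in $D$ avoid $\bigcup\mathfrak p_i$, and let $R$ be the $f$-adic completion of the result.

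Then $R/fR=\bar D$, so $R$ is Noetherian [Stacks, Tag 05GH]. The element $f$ is a nonzerodivisor in the Jacobson radical of $R$. The maximal ideals of $R$ are therefore $\mathfrak m_i=(x_i,y_i,f)=(x_i,y_i)$, and they have height two. So $R$ is regular of dimension two. Its spectrum is connected because that of $R/fR$ is, so $R$ is a domain.

*The module.* The unit module $R_f$ has root $f^{-1}R$. For $N\subseteq R_f$, the submodule $F^*N$ is generated by the $p$-th powers of the elements of $N$.

Put $J_n=\mathfrak m_1\cap\dots\cap\mathfrak m_n$. Since $f\in\mathfrak m_i^2$, we have
$$f^{p-1}\mathfrak m_i\subseteq\mathfrak m_i^{2p-1}\subseteq\mathfrak m_i^{[p]}.$$
Checking at each maximal ideal gives $f^{-1}J_n\subseteq f^{-p}J_n^{[p]}$. Hence the modules
$$\mathcal N_n=\bigcup_{q=p^e}f^{-q}J_n^{[q]}$$
form a descending chain of unit submodules of $R_f$. They contain $R$, because $f\in J_n$.

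Localize at $\mathfrak m_n$, with $n\geq2$. There $\mathcal N_{n-1}$ contains $1/f$. But $\mathcal N_n$ does not, because for every $q=p^e$,
$$f^{q-1}\equiv(x_ny_n)^{q-1}\not\equiv0\pmod{\mathfrak m_n^{[q]}}.$$
So the chain decreases strictly, and $H^1_{(f)}(R)=R_f/R$ has infinite length. ∎

## References

* **[BB]** M. Blickle, G. Böckle, *Cartier modules: finiteness results*, J. reine angew. Math. 661 (2011); arXiv:0909.2531.
* **[Bli]** M. Blickle, *Test ideals via algebras of $p^{-e}$-linear maps*, J. Algebraic Geom. 22 (2013); arXiv:0912.2255.
* **[BS]** M. Blickle, A. Stäbler, *Functorial test modules*, arXiv:1605.09517.
* **[DEST]** R. Datta, N. Epstein, K. Schwede, K. Tucker, *Variants on Frobenius intersection flatness and applications to Tate algebras*, arXiv:2504.06444.
* **[DET]** R. Datta, N. Epstein, K. Tucker, *Mittag-Leffler modules and variants on intersection flatness*, arXiv:2305.11139.
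* **[DS]** R. Datta, K. E. Smith, *Excellence in prime characteristic*, arXiv:1704.03628.
* **[Eps]** N. Epstein, *Test elements, excellent rings, and content functions*, arXiv:2103.06452.
* **[GA]** *On the graded annihilators of right modules over the Frobenius skew polynomial ring*, arXiv:1109.4966.
* **[Gab]** O. Gabber, *Notes on some t-structures*, in Geometric Aspects of Dwork Theory, de Gruyter, 2004.
* **[Ho73]** M. Hochster, *Non-openness of loci in Noetherian rings*, Duke Math. J. 40 (1973).
* **[Ho07]** M. Hochster, *Some finiteness properties of Lyubeznik's F-modules*, Contemp. Math. 448 (2007).
* **[HW]** C. Huneke, K.-i. Watanabe, *Upper bound of multiplicity of F-pure rings*, Proc. Amer. Math. Soc. 143 (2015).
* **[HY]** M. Hochster, Y. Yao, *Generic local duality and purity exponents*, arXiv:2503.02830.
* **[Lyu]** G. Lyubeznik, *F-modules: applications to local cohomology and D-modules in characteristic $p>0$*, J. reine angew. Math. 491 (1997).
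* **[Mat]** H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.
* **[Sh]** R. Y. Sharp, *Big tight closure test elements for some non-reduced excellent rings*, arXiv:1108.1660.
* **[ST]** K. Schwede, K. Tucker, *On the number of compatibly Frobenius split subvarieties, prime F-ideals, and log canonical centers*, Ann. Inst. Fourier 60 (2010).
* **[Stacks]** *The Stacks Project*.
* **[SY]** R. Y. Sharp, Y. Yoshino, *Right and left modules over the Frobenius skew polynomial ring in the F-finite case*, arXiv:1008.3763.
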